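\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.} }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.} }
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\title{\bf Convergence to periodic trains of bursts in the time elapsed neuron network model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em time elapsed model} describes a network of excitatory neurons whose refractory period shortens when the global activity increases. For a logarithmic refractory period, Pakdaman, Perthame and Salort built three families of periodic solutions, and found numerically that only the third one seems to be attractive.

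We determine the long time behavior of the model for a class of refractory periods which contains their example with any connectivity. The boundary condition may have several roots, and we select the least one. We prove that every solution obtained in this way, and every limit of such solutions, converges exponentially fast to the steady state or to a periodic solution. No smallness is assumed on the coupling or on the initial data. We also find all the periodic limits. They form an infinite dimensional family of trains of bursts, with a common period and a common profile. For the original example this gives the complete phase diagram, with three explicit critical connectivities. Without a selection rule, the convergence theorem is false.
\end{abstract}

\noindent{\bf Key-words} Neuron networks, self-sustained oscillations, global convergence, state dependent delay

\section{Introduction}

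Many neuronal assemblies produce recurrent bursts of activity without external input, notably during development \cite{BF}. The individual cells are often excitable rather than oscillating, so that the rhythm is a collective effect. The time elapsed model \cite{PPCV,GK,PPS10} was designed to isolate this effect. A neuron is described only by the time since its last discharge. It fires at random once it has recovered, and it recovers sooner when the network is active. One would like to know when such a network, started from an arbitrary state, organizes itself into a regular rhythm, and what this rhythm is.

Most rigorous results concern the opposite behavior. Relaxation to a steady state has been proved for weak or very strong connectivity by entropy \cite{PPS10}, spectral \cite{MW,MQW} and Doeblin \cite{CY} methods, and for inhibitory networks by a contraction principle \cite{PRS}. Local stability of steady states is studied in \cite{CCT}. We refer to \cite{CR} for a survey.

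Much less is known about oscillations. Our starting point is the work of Pakdaman, Perthame and Salort \cite{PPS13}. They proved relaxation when the refractory period $\sg(N)$ is short and satisfies $|\sg'|<1$. For a function $\sg$ which is logarithmic on an interval and depends on a parameter $\al$, they constructed three families of discontinuous periodic solutions. Their simulations converge to a regime of period $2\al$, which depends on the initial data and appears beyond a critical connectivity. Particular periodic solutions were later built for a fixed refractory period in \cite{TCPS}, where their stability is raised as an open question. Further simulations are given in \cite{STV}, and oscillations in the limit of large delays are obtained in \cite{PRS}. We know of no theorem showing that solutions of the model of \cite{PPS13} approach a periodic orbit, even locally.

Here we prove such a theorem, globally. We consider all refractory periods which are logarithmic on an interval and satisfy $|\sg'|<1$ elsewhere. In this regime the equation alone does not determine the activity \cite{TCPS,STV}, and we take at each time the least value compatible with the boundary condition. Our main result, Theorem \ref{th:main}, states that every such solution converges exponentially fast to the steady state or to a periodic train of bursts, and that the same holds for limits of such solutions, which exist for all initial data. The trains are described explicitly in Theorem \ref{th:trains}. For the example of \cite{PPS13}, we find that their common period is $2\al$, that they include the first and third families but not the second, and we compute the connectivities at which oscillations appear and disappear (Theorem \ref{th:J}).

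The periodic solutions are not isolated and they have jumps, so that linearization is of little help. We compare instead the solution with itself one period earlier. The number of discharges during the last period obeys a minimum principle. It also obeys a maximum principle, except when a burst runs past the end of the burst that triggered it. The heart of the proof is to show that such an event can be large only a bounded number of times. The reduction to a delay equation is taken from \cite{PPS13}, and a maximum principle for a related equation appears in \cite{TCPS}. The choice of the least root is in the spirit of the physical and minimal solutions of integrate-and-fire and Stefan problems \cite{DIRT,CRS}.

The plan is the following. Section \ref{sec:model} presents the model and the selection rule. In section \ref{sec:structure} we describe the bursts and construct the solutions. The periodic solutions are built in section \ref{sec:trains}, and convergence is proved in section \ref{sec:conv}. Section \ref{sec:J} applies the results to the example of \cite{PPS13}, and section \ref{sec:concl} discusses their limits.

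\section{The time elapsed model and the choice of the activity}
\label{sec:model}

Let $n(s,t)$ be the density of neurons whose last discharge occurred at time $t-s$, and let $N(t)$ be the activity of the network. With instantaneous transmission, the model reads
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_t n+\partial_s n+\mathbb{I}_{\{s>\sg(N(t))\}}\,n=0,\\[2mm]
N(t)=n(0,t)=\displaystyle\int_{\sg(N(t))}^\infty n(s,t)\,ds,
\end{array}\right.
\qquad 0\le n^0\le 1,\quad \int_0^\infty n^0=1 .
\end{equation}
Throughout the paper $\sg$ is Lipschitz and nonincreasing, with $0<\sg^-\le\sg\le\sg^+$, and there are $0<m<M$ such that
\begin{equation}\label{hyp}
\sg(x)=T-\ln\frac xm\ \text{ on }[m,M],\qquad |\sg'|\le\kappa<1\ \text{ a.e. outside }[m,M].
\end{equation}
We set
$$
a=\ln\frac Mm,\qquad r=\sg(M)=T-a,\qquad K=me^T,\qquad q=(1-\kappa)e^{-\sg^+/(1-\kappa)} .
$$
The functions $\sg_{\rm lo}(x)=\sg(\min(x,m))$ and $\sg_{\rm hi}(x)=\sg(\max(x,M))$ are $\kappa$-Lipschitz. Since $x|\sg'(x)|\le1$ on $[0,1]$, we have
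\begin{equation}\label{G}
0\le x'\le x\le \min(1,e^\delta x')\quad\Longrightarrow\quad \sg(x)\ge\sg(x')-\delta .
\end{equation}
For the same reason $x(1+\sg(x))$ is increasing on $[0,1]$. Hence there is a unique steady state, whose activity $\bar N$ is given by $\bar N(1+\sg(\bar N))=1$.

We label a neuron by the date $u=t-s$ of its last discharge, and we extend $N$ to negative times by $N(u)=n^0(-u)$. A neuron can fire at time $t$ when $u$ is smaller than
$$
\tau(t)=t-\sg(N(t)).
$$
A {\em solution} is a measurable function $N$ with values in $[0,1]$ such that the density given by the characteristics,
\begin{equation}\label{char}
n(t-u,t)=N(u)\exp\big(-\big|\{t'\in[0,t]:\ \tau(t')>u\}\big|\big),
\end{equation}
satisfies the integral condition in \eqref{eq} for a.e. $t$. Then $0\le n\le1$ and $\int n(s,t)ds=1$. For solutions defined on $\RR$, we replace $[0,t]$ by $(-\infty,t]$ in \eqref{char}.

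We will constantly use the Lipschitz functions
$$
y(u,t)=\int_{t-u}^\infty n(s,t)\,ds,\qquad z(u,t)=e^{t-u}y(u,t),\qquad D_t(x)=y(t-\sg(x),t)-x .
$$
The boundary condition is $D_t(N(t))=0$. We record three properties. First, $\partial_ty(u,t)=-y(\min(u,\tau(t)),t)$, and thus
\begin{equation}\label{zmon}
z(u,\cdot)\text{ is nondecreasing, and it is constant while }\tau(t)\ge u .
\end{equation}
Secondly, because $0\le n\le1$,
\begin{equation}\label{Dmon}
-1\le \partial_xD_t\le-(1-\kappa)\quad\text{on }[0,m]\text{ and on }[M,\infty).
\end{equation}
Thirdly, for $x\in[m,M]$, the date $u=t-\sg(x)$ describes $[t-T,t-r]$ and
\begin{equation}\label{Dz}
D_t(x)=e^{u-t}\big(z(u,t)-K\big).
\end{equation}
In this interval $D_t$ need not be monotone, and a choice has to be made.

\begin{defi}
A solution is {\em minimal} if $N(t)$ is the least zero of $D_t$ for every $t\ge0$. It is {\em admissible} if there are minimal solutions $N_j$ with $n^0_j\to n^0$ in $L^1$ and $N_j\to N$ in $L^1_{loc}$.
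\end{defi}

The least zero is the limit of the iteration $x_0=0$, $x_{k+1}=\int_{\sg(x_k)}^\infty n\,ds$. The neurons that would fire in a silent network lower the threshold, which recruits other neurons, and so on. A minimal solution thus carries exactly the activity that this cascade produces. Since $D_t(0)\ge0$, it satisfies $N(t)\le x$ whenever $D_t(x)\le0$. Admissible solutions include the minimal ones and account for vanishing perturbations of the initial data.

\section{Structure of minimal solutions}
\label{sec:structure}

\subsection{A delay equation}

\begin{lemma}\label{l:delay}
For a minimal solution, $e^tN(t)$ and $\tau(t)$ are nondecreasing on $[0,\infty)$, $N$ is left continuous, and
\begin{equation}\label{Dlin}
D_t(x)=1-x-\int_{t-\sg(x)}^tN\qquad\text{for }x\ge N(t).
\end{equation}
In particular
\begin{equation}\label{delay}
N(t)+\int_{\tau(t)}^tN=1 .
\end{equation}
Conversely, if $0\le N\le1$, $\tau$ is nondecreasing and \eqref{delay} holds, then $N$ is a solution and \eqref{Dlin} holds.
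\end{lemma}

\pf{Lemma \ref{l:delay}}
Let $0\le t<t'\le t+\sg^-$, $u=\tau(t')\le t$ and $x=y(u,t)$. Since $-y\le\partial_ty\le0$, we have $N(t')\le x\le e^{t'-t}N(t')$. By \eqref{G}, $t-\sg(x)\le u$, so that $D_t(x)\le0$ and $N(t)\le x$. This gives both $N(t)\le e^{t'-t}N(t')$ and $\tau(t)\le u$. The least zero of $D_t$ is lower semicontinuous in $t$, and left continuity follows. As $\tau$ is nondecreasing, \eqref{char} gives $n(t-u,t)=N(u)$ for $u\ge\tau(t)$, which proves \eqref{Dlin}.

For the converse we argue as in \cite{PPS13}. The total mass $Q$ satisfies $Q'=N-(Q-\int_\tau^tN)=1-Q$. Hence $Q\equiv1$, because $Q(0)=1$, or because $Q$ is bounded when the solution is defined on $\RR$. The boundary condition then reduces to \eqref{delay}. \cqfd

In the next three lemmas $N$ is a minimal solution. Outside the interval $(m,M)$ it obeys a strong maximum principle.

\begin{lemma}\label{l:max}
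Let $I=(t_0,t_1]$ be an interval on which $N\le m$, or on which $N\ge M$. Then $N$ is Lipschitz on $I$, and $\tau$ is Lipschitz with constant $1/(1-\kappa)$. Let $\mu\in[0,1]$. If $N(t_0^+)\ge\mu$ and $N\ge\mu$ on $\tau(I)\cap(-\infty,t_0]$, then
$$
N(t)-\mu\ge(1-\kappa)\,e^{-(t-t_0)/(1-\kappa)}\big(N(t_0^+)-\mu\big),\qquad t\in I .
$$
The same holds with the three inequalities reversed.
\end{lemma}

\pf{Lemma \ref{l:max}}
For $t<t'$ in $I$, \eqref{delay} gives $t-t'\le N(t')-N(t)\le\tau(t')-\tau(t)$, while $\tau(t')-\tau(t)\le t'-t+\kappa(N(t')-N(t))_+$. The Lipschitz bounds follow. Let $\tilde\sg$ be $\sg_{\rm lo}$ or $\sg_{\rm hi}$ according to the case, and set
$$
\eta=N-\mu+\mu\big(\tilde\sg(N)-\tilde\sg(\mu)\big)=\gamma(t)(N-\mu),\qquad 1-\kappa\le\gamma\le1 .
$$
By \eqref{delay}, $\eta(t)+\int_{\tau(t)}^t(N-\mu)$ is constant on $I$. Since $\tau$ is nondecreasing, $\eta'\ge-\eta/\gamma$ as long as $N\ge\mu$ on the set swept by $\tau$. We conclude with the Gronwall lemma, on successive intervals of length $\sg^-$. The reversed statement is obtained with $-\eta$. \cqfd

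\subsection{Bursts}

Let $\LL=\{t\ge0:\ N(t)\le m\}$, a closed set. A {\em burst} is a connected component of $[0,\infty)\setminus\LL$. We denote its endpoints by $b<f\le\infty$.

\begin{lemma}\label{l:burst}
(i) If $m<N(t_0)\le M$, then $N(t)=N(t_0)e^{t_0-t}$ until $N$ reaches $m$. Hence a burst is of one of three types.
\begin{itemize}
\item {\em Short}: $f-b\le a$ and $N=me^{f-t}$ on $(b,f]$.
\item {\em Long}: with $h=f-a>b$, we have $N>M$ on the {\em high phase} $(b,h)$, and $N=me^{f-t}$ on the {\em tail} $[h,f]$.
\item {\em Unbounded}: $N>M$ on $(b,\infty)$.
\end{itemize}
(ii) The function $\min(N,m)$ is continuous.

\noindent (iii) If a burst starts at $b\in\LL$, then $N(b)=m<N(b^+)$, the function $D_b$ is positive on $(m,N(b^+))$ and vanishes at $N(b^+)$. The burst is short if and only if $N(b^+)\le M$.
\end{lemma}

\pf{Lemma \ref{l:burst}}
(i) Let $u=\tau(t_0)$. By \eqref{zmon} and \eqref{Dz}, $z(u,t)=K$ for all $t\ge t_0$. As long as $x=N(t_0)e^{t_0-t}\ge m$ we have $t-\sg(x)=u$, hence $D_t(x)=0$ and $N(t)\le x$. The reverse inequality holds by Lemma \ref{l:delay}. The three types follow, using left continuity at $h$.

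(ii) By \eqref{Dmon}, $\min(N(t),m)$ is the unique zero of $D_t$ in $[0,m]$ if $D_t(m)\le0$, and equals $m$ otherwise. This depends continuously on $t$.

(iii) By (i) and (ii), $N(b)=m<N(b^+)$, and $D_b(N(b^+))=0$ by continuity. Let $m<x<N(b^+)$ with $x\le M$, and $u=b-\sg(x)\le\tau(b^+)$. For $t$ slightly larger than $b$ we have $m<xe^{b-t}<N(t)$, and thus $z(u,t)>K$. By \eqref{zmon}, $z(u,b)=z(u,t)$, so that $D_b(x)>0$. For $x>M$ we use \eqref{Dmon}. Finally, if $N(b^+)\le M$, the argument of (i) with $u=\tau(b^+)$ shows that the burst is short. \cqfd

At any time $b$ such that $N(b)=m$, the relations \eqref{Dlin} and \eqref{delay} give
\begin{equation}\label{jump}
D_b(me^\xi)=\int_{b-T}^{b-T+\xi}N-m(e^\xi-1),\qquad 0\le\xi\le a .
\end{equation}
This formula shows that each burst is triggered by an earlier one.

\begin{lemma}\label{l:parent}
(i) Let $(b,f)$ be a burst with $b\ge T$. There is a bounded burst $(b',f')$ with $b'\le b-T<f'$. We call it the {\em parent} of $(b,f)$, which is its {\em child}. If $f'-(b-T)\le a$, the child is short, $f=f'+T$ and $N(t)=N(t-T)$ on $(b,f]$. Otherwise the parent is long, $b-T<h'$, and the child is long or unbounded.

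\noindent (ii) Bounded components of $\LL$ have length less than $T$. Bounded bursts have length at most $T$.

\noindent (iii) A long child satisfies $f-T>h'$. A burst has at most one long child and one short child.
\end{lemma}

\pf{Lemma \ref{l:parent}}
(i) If $u=b-T+\xi\in\LL$ with $0<\xi\le a$, then $N(v)\le me^{u-v}$ on $[b-T,u]$, and \eqref{jump} gives $D_b(me^\xi)\le0$. By Lemma \ref{l:burst} (iii) this is impossible for small $\xi$. Hence the parent exists, and $f'\le b$. Let $\ell=f'-(b-T)$. If $\ell\le a$, then $N(v)=me^{f'-v}$ on $(b-T,f']$ and
\begin{equation}\label{short}
D_b(me^\xi)=m(e^\xi-1)(e^{\ell-\xi}-1),\qquad 0\le\xi\le\ell .
\end{equation}
Thus $N(b^+)=me^\ell$, which proves the first claim. If $\ell>a$, then $N(v)>Me^{b-T-v}$ for $v>b-T$, and
\begin{equation}\label{long}
D_b(me^\xi)>m(e^\xi-1)(e^{a-\xi}-1)\ge0,\qquad 0<\xi\le a .
\end{equation}
Thus $N(b^+)>M$.

(ii) If a bounded component of $\LL$ had length at least $T$, a burst starting at its right end, or shortly after, would have no parent. If a long burst had $h-b>r$, we could apply Lemma \ref{l:max} on $(t_0,h]$ with $b+r<t_0<h$ and $\mu=M$. This would give $N(h)>M$, which is false. Hence $f-b\le r+a=T$.

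(iii) We have $\tau(b^+)>b'$ and $\tau(h)=f-T$. If $f-T\le h'$, then $N\ge M$ on $\tau((b,h])$, and Lemma \ref{l:max} gives again $N(h)>M$. Hence $f-T>h'$, and by (i) any later child of the same parent is short. A short child ends at $f'+T$, so that it is the last one. \cqfd

\subsection{Existence of solutions}

\begin{prop}\label{p:exist}
If $n^0$ is a step function, there is a unique minimal solution. For every $n^0$, there is at least one admissible solution.
\end{prop}

To check minimality we use the following criterion.

\begin{lemma}\label{l:crit}
Consider a solution which has on $(b,f]$ one of the three shapes of Lemma \ref{l:burst} (i). Assume that $z(u,b)>K$ for all $u\in(b-T,f-T)$ with $u\le b-r$. Then $N(t)$ is the least zero of $D_t$ for $t\in(b,f]$.
\end{lemma}

\pf{Lemma \ref{l:crit}}
Let $t\in(b,f)$ and $u\in[t-T,t-r]$ with $u<\tau(t)$. Then $u<f-T$. If $u\le b-r$, we have $z(u,t)\ge z(u,b)>K$. Otherwise $t'=u+r\le t$ satisfies $N(t')>M$. Then $D_{t'}(M)>0$ by \eqref{Dmon}, and $z(u,t)\ge z(u,t')>K$. By \eqref{Dz}, $D_t>0$ on $[m,M]\cap[0,N(t))$, and by \eqref{Dmon} on all of $[0,N(t))$. At $t=f$ we use \eqref{Dmon} alone. \cqfd

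\pf{Proposition \ref{p:exist}}
If $\sg$ is replaced by $\sg_{\rm lo}$ or $\sg_{\rm hi}$, the boundary condition has a unique root, which is a Lipschitz function of $n\in L^1$ on $\{0\le n\le1\}$. By the Picard iteration, these two problems have a unique solution, with continuous activity (see also \cite{STV}). Lemma \ref{l:delay}, which only uses \eqref{G}, applies to them.

Let $n^0$ be a step function. Suppose that the minimal solution is known on $[0,t_0]$, has finitely many bursts, and that $t_0=0$ or $t_0\in\LL$. On a right neighborhood of $t_0-T$, either $N\le m$ or $\inf N>m$. There are two cases.

$\bullet$ Either $N(t_0)>m$, or $N(t_0)=m$ and $\inf N>m$ on that neighborhood. Then $D_{t_0}$ is positive on some interval $(m,x^*)$ and vanishes at $x^*$; in the second situation this follows from \eqref{jump}. By \eqref{zmon} and \eqref{Dz}, $D_t(m)>0$ for $t$ slightly larger than $t_0$. Any minimal continuation therefore begins with a burst, and $N(t_0^+)=x^*$. By Lemma \ref{l:burst}, it follows the solution for $\sg_{\rm hi}$ while the latter exceeds $M$, and then decays like $e^{-t}$ down to $m$. Conversely this defines a solution, since $\tau$ is constant during the decay, and it is minimal by Lemma \ref{l:crit}.

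$\bullet$ In the other case, Lemma \ref{l:burst} and \eqref{jump} show that no burst can start at $t_0$ or shortly after. The continuation must be the solution for $\sg_{\rm lo}$. This solution does stay below $m$ for a while, because above $m$ it would satisfy $N'(t)=N(t-T)-N(t)<0$. We follow it as long as $N\le m$. If this stops, we are in the first case.

By \eqref{jump}, there is $\ell_0>0$ such that a burst starting at $b<T$ has length at least $\ell_0$, or lasts until $t-T$ leaves the current step of the data. So finitely many bursts start before $T$. By Lemma \ref{l:parent}, finitely many start before any given time, and the construction is global.

A general $n^0$ is the limit in $L^1$ of step functions which are probability densities bounded by $1$. The functions $e^tN_j$ are nondecreasing, so that a subsequence converges a.e. by Helly's theorem. The monotonicity of $\tau$ and \eqref{delay} pass to the limit, and we conclude with Lemma \ref{l:delay}. \cqfd

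\section{Periodic trains of bursts}
\label{sec:trains}

In this section $m<1$, since otherwise there are no bursts. All periodic solutions will be assembled from a single profile, which is a function of the time $\xi$ remaining until the end of the burst:
\begin{equation}\label{Theta}
\Theta(\xi)=me^\xi\quad(0\le\xi\le a),\qquad
\Theta(\xi)=m+\int_{\chi(\xi)}^\xi\Theta,\quad \chi(\xi)=\xi-T+\sg(\Theta(\xi))\quad(\xi\ge a).
\end{equation}
The second formula also holds for $\xi\le a$, with $\chi=0$. If $\Theta$ reaches the value $1$ at some $\bar\ell$, we stop there and set $\Theta=1$ on $[\bar\ell,\infty)$. Otherwise $\bar\ell=\infty$.

\begin{lemma}\label{l:Theta}
Equation \eqref{Theta} has a unique solution with values in $[M,1]$ for $a\le \xi<\bar\ell$. On $[0,\bar\ell)$, $\Theta$ is continuous and increasing, $\chi$ is nondecreasing, and $0\le\chi(\xi)\le\xi$.
\end{lemma}

\pf{Lemma \ref{l:Theta}}
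We may assume $M<1$. Replace $\sg$ by $\sg_{\rm hi}$, project the integrand on $[0,1]$ and set $\Theta=m$ for $\xi<0$. The right hand side is then a contraction for the norm $\sup_{\xi\ge a}e^{-\lambda\xi}|\cdot|$ as soon as $\kappa+1/\lambda<1$. Its fixed point is Lipschitz, with $\Theta(a)=M$ and $\chi(a)=0$. Write $\chi'=1-k\Theta'$ with $0\le k(\xi)\le\kappa$. As long as $\Theta<1$,
$$
\Theta'=\frac{\Theta-\Theta(\chi)}{1-k\,\Theta(\chi)},\qquad \chi'=\frac{1-k\,\Theta}{1-k\,\Theta(\chi)}>0 .
$$
Since $\chi\le\xi-a$, if $\Theta$ is increasing up to some point, then $\Theta'>0$ a little further. Hence $\Theta$ is increasing and the modifications are never active. \cqfd

For a nonempty closed set $Z\subset\RR$ with $Z+T=Z$, we define
$$
N_Z(t)=\Theta\big(\min\{t'-t:\ t'\in Z,\ t'\ge t\}\big).
$$
Thus $N_Z=m$ on $Z$, and $N_Z(t)=\Theta(f-t)$ on each gap $(b,f)$ of $Z$. We call $N_Z$ a {\em train} when
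\begin{equation}\label{mass}
\int_0^TN_Z=1-m .
\end{equation}
If $\bar\ell<\infty$, \eqref{Theta} gives $\int_0^{\bar\ell}\Theta\ge1-m$. So the gaps of a train have length at most $\bar\ell$.

\begin{thm}\label{th:trains}
Every train is the activity of a $T$-periodic minimal solution. Nonconstant trains exist if and only if
\begin{equation}\label{cond}
m(1+T)<1\le m+\int_0^T\Theta .
\end{equation}
\end{thm}

The only constraint on $Z$ is the scalar equation \eqref{mass}. When the last inequality in \eqref{cond} is strict, there are therefore trains with any finite or countable number of bursts per period.

\pf{Theorem \ref{th:trains}}
On $Z$ we have $\tau(t)+T=t$. On a gap $(b,f)$ we have $\tau(t)+T=f-\chi(f-t)\in[t,f]$. Hence $\tau$ is nondecreasing. By \eqref{Theta}, $N_Z(t)=m+\int_t^{\tau(t)+T}N_Z$, and with \eqref{mass} this is \eqref{delay}. So $N_Z$ is a solution. It is minimal at the points of $Z$ by \eqref{Dmon}. On a gap it has the shape of a burst, and since $(b-T,f-T)$ is also a gap, \eqref{short} or \eqref{long} holds. Lemma \ref{l:crit} then gives minimality.

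Let $\Psi(\ell)=\int_0^\ell(\Theta-m)$, and let $\ell_i$ be the lengths of the gaps in one period. Condition \eqref{mass} reads $\sum_i\Psi(\ell_i)=1-m(1+T)$. The function $\Psi$ is convex and increasing, with $\Psi(0)=0$, and $\sum\ell_i\le T$. So the left hand side lies in $(0,\Psi(T)]$, and each value in this interval is attained with a single gap. \cqfd

\section{Convergence to a periodic solution}
\label{sec:conv}

We now come to the main result.

\begin{thm}\label{th:main}
Assume \eqref{hyp}. There is $c>0$, depending only on $\sg$, such that for every admissible solution there are a $T$-periodic solution $(n_\infty,N_\infty)$ and a constant $C$ with
$$
\int_0^\infty|n(s,t)-n_\infty(s,t)|\,ds+\int_t^\infty|N-N_\infty|\le Ce^{-ct},\qquad t\ge0 .
$$
The limit is identified as follows.
\begin{itemize}
\item If $\bar N\le m$, it is the steady state.
\item If $m<\bar N\le M$, it is a nonconstant train.
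\item If $\bar N>M$, it is the steady state or a nonconstant train. Both occur when \eqref{cond} holds, and only the steady state otherwise.
\end{itemize}
\end{thm}

Let us make three remarks on this statement.

\noindent$\bullet$ The trains are the only nonconstant periodic admissible solutions. They all have the period $T$, the minimum $m$ and the mean activity $(1-m)/T$. They all have jumps, in agreement with the conjecture that closes \cite{PPS13}.

\noindent$\bullet$ When $m<\bar N\le M$, the steady state is not admissible. At the steady density every $x\in[m,\bar N]$ is a root of the boundary condition.

\noindent$\bullet$ The constant $C$ depends on the solution, because we do not exclude a late rearrangement of the bursts. Proposition \ref{p:unif} bounds the number of such events uniformly.

\medskip

Until the end of section \ref{sec:unif}, $N$ is a minimal solution and the constants $c,C>0$ depend only on $\sg$. Let $t^*$ be the left end of the unbounded burst, or of the unbounded component of $\LL$, if one of them exists. Otherwise let $t^*=\infty$. The central quantity is
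$$
w(t)=\int_{t-T}^tN-(1-m),\qquad w'(t)=N(t)-N(t-T),\qquad |w'|\le1 .
$$
It vanishes identically on trains.

\begin{prop}\label{p:unif}
For every minimal solution there are at most $T/a+3$ times $t_i\ge0$ such that, with $\psi(t)=\sum_ie^{-c|t-t_i|}$,
\begin{equation}\label{unif1}
(m-N(t))_+\le Ce^{-ct},\qquad |w(t)|\le C\psi(t)\qquad\text{for }0\le t<t^*,
\end{equation}
\begin{equation}\label{unif2}
\int_t^{t+T}|N(t'+T)-N(t')|\,dt'\le C\psi(t)\qquad\text{for all }t\ge0 .
\end{equation}
\end{prop}

We first dispose of the times after $t^*$.

\begin{lemma}\label{l:relax}
If $t^*<\infty$, then $|N(t)-\bar N|\le Ce^{-c(t-t^*)}$ for $t\ge t^*$, and either $\bar N\le m$ or $\bar N>M$.
\end{lemma}

\pf{Lemma \ref{l:relax}}
For $t_0>t^*+\sg^+$, let $\mu$ and $\mu'$ be the minimum and the maximum of $N$ on $[t_0-\sg^+,t_0]$. Either $\mu'\le m$ or $\mu>M$. By Lemma \ref{l:max}, $\mu\le N\le\mu'$ at all later times, and on $[t_0,t_0+\sg^+]$
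$$
\mu+q\big(N(t_0)-\mu\big)\le N\le\mu'-q\big(\mu'-N(t_0)\big).
$$
The oscillation is thus multiplied by at most $1-q$ at each step. By \eqref{delay} the limit is $\bar N$. \cqfd

\subsection{An equation for $w$}

On $\LL$, \eqref{Dlin} gives $w(t)=-D_t(m)$, and thus by \eqref{Dmon}
\begin{equation}\label{wL}
0\le w\le m-N\qquad\text{on }\LL .
\end{equation}
In particular $w$ vanishes at both ends of a bounded burst with $b>0$. By Lemma \ref{l:parent} (i), it vanishes identically on a short burst with $b\ge T$. Only the long bursts remain to be studied.

The map $\Phi_t(x)=1-\int_{t-\sg_{\rm hi}(x)}^tN$ is nondecreasing and $\kappa$-Lipschitz on $\RR$. Let $H(t)\le1$ be its fixed point and $g=H-N$. We have $\Phi_t(N(t))\ge N(t)$ by \eqref{delay}, hence $H(t)\ge\Phi_t(N(t))$. Therefore, for $t\ge0$,
\begin{equation}\label{g}
g(t)=0\ \text{ if }N(t)\ge M,\qquad 1\ge g(t)\ge\int_{\tau(t)}^{t-r}N\ge0\ \text{ if }N(t)\le M .
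\end{equation}

\begin{lemma}\label{l:w}
Let $(b,f)$ be a long burst with $b\ge T$. There is a function $\beta$ with $1\le\beta\le1/(1-\kappa)$ such that, on the high phase,
\begin{equation}\label{duh}
w(t)=\int_b^te^{-\int_{t'}^t\beta}\,\big[\beta(t')\,w(\tau(t'))+g(t'-T)\big]\,dt' .
\end{equation}
Here $e^{-\int_{t'}^t\beta}\ge q$ and $\tau(t')\in[b-r,b]$. On the tail,
\begin{equation}\label{tail}
w(t)\ge w(h)\,\frac{e^{f-t}-1}{e^a-1}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{l:w}}
On the high phase $N(t)=\Phi_t(N(t))$, and $\Phi_t(N(t))-\Phi_{t-T}(N(t))=w(\tau(t))-w(t)$. Hence
$$
N(t)-H(t-T)=w(\tau(t))-w(t)+\Phi_{t-T}(N(t))-\Phi_{t-T}(H(t-T)).
$$
The last difference is $N(t)-H(t-T)$ times a number in $[0,\kappa]$. We obtain
$$
w'(t)=\beta(t)\big[w(\tau(t))-w(t)\big]+g(t-T),
$$
and \eqref{duh} follows from $w(b)=0$. The two bounds follow from $h-b\le r$.

On the tail, $e^tw'(t)=me^f-e^tN(t-T)$ is nonincreasing by Lemma \ref{l:delay}. So $w$ is a concave function of $e^{f-t}$. It vanishes at $t=f$, which gives \eqref{tail}. \cqfd

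Since $g\ge0$, these formulas give a minimum principle for $w$. The source $g$ is the obstacle to a maximum principle.

\subsection{Overruns}

By Lemma \ref{l:parent}, the long bursts are arranged in disjoint {\em chains} $B_k=(b_k,f_k)$, finite or infinite, where $B_{k+1}$ is the long child of $B_k$. Each chain begins with a burst that starts before $T$. There are thus at most $T/a+1$ chains. We have $b_k\le b_{k+1}-T<h_k$, and we set
$$
\delta_k=f_{k+1}-f_k-T=h_{k+1}-h_k-T\in(-a,T).
$$
We say that $B_{k+1}$ {\em overruns} if $\delta_k>0$. If it does not, the source in \eqref{duh} vanishes on its high phase.

\begin{lemma}\label{l:over}
If $\delta_k>0$, there is $t\in(b_{k+1},h_{k+1})$ with $\tau(t)=f_k$ and $w(t)<0$.
\end{lemma}

\pf{Lemma \ref{l:over}}
Suppose that $t-T\le h_k$, $\tau(t)\ge f_k$ and $x=N(t)>M$. By \eqref{delay},
$$
w(t)=m-x+\int_{t-T}^{\tau(t)}N .
$$
The interval of integration has length $T-\sg(x)\le a+\kappa(x-M)$. It contains $[h_k,f_k]$, which has length $a$ and carries the mass $M-m$. Since $N\le1$, we get $w(t)\le-(1-\kappa)(x-M)<0$.

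The same computation applies to the right limits at $t=b_{k+1}$, where $w=0$ and $N(b_{k+1}^+)>M$. Hence $\tau(b_{k+1}^+)<f_k$. As $\tau(h_{k+1})=f_k+\delta_k$, there is a time $t$ in the high phase with $\tau(t)=f_k$. It satisfies $t-T\le f_k+r-T=h_k$, and so $w(t)<0$. \cqfd

An overrun thus requires negative values of $w$. On the other hand it creates positive values, through $g$. The next lemma shows that, if these are large enough, they invade the chain and prevent any further overrun.

\begin{lemma}\label{l:key}
There are $\Lambda,\eps_0>0$, depending only on $\sg$, with the following property. Suppose that $b_{k_0}\ge T$ and that, for some $\eps\in(0,\eps_0]$,
$$
w\ge-\eps\ \text{ on }[b_{k_0},t^*),\qquad w(h_{k_0})\ge\Lambda\eps .
$$
Then $\delta_k\le0$ for all $k\ge k_0$.
\end{lemma}

\pf{Lemma \ref{l:key}}
Set
$$
c_1=\frac{q(1-\kappa)\,a}{2(e^{a/2}+1)}<1,\qquad c_2=m(e^{a/2}-1)^2 .
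$$
We choose $\Lambda$ so large that the decreasing sequence $\Lambda_0=\Lambda$, $\Lambda_{j+1}=c_1\Lambda_j-1$ is positive for $j\le2r/a+1$, and we take $\eps_0=c_2/\Lambda$.

Say that $B_k$ has the property $P(p,\eta)$, where $p\in[b_k,h_k]$ and $\eta\ge0$, if $w\ge\eta$ on $[p,h_k]$. By \eqref{tail} we then have
\begin{equation}\label{pos}
w\ge0\ \text{ on }[p,f_k],\qquad w\ge\frac{\eta}{e^{a/2}+1}\ \text{ on }[p,p+a/2].
\end{equation}
The burst $B_{k_0}$ has the property $P(h_{k_0},\Lambda\eps)$. Assume that $B_k$ has $P(p,\eta)$ and has a long child. On the high phase of $B_{k+1}$, $\tau$ increases continuously from $\tau(b_{k+1}^+)>b_k$ to $f_{k+1}-T$. We distinguish three cases.

\step{Case A: $\tau(b_{k+1}^+)\ge p$}
By \eqref{duh} and \eqref{pos}, $w\ge0$ on the high phase as long as $\tau\le f_k$. By Lemma \ref{l:over}, $\delta_k\le0$. Then $\tau\le f_k$ on the whole high phase, and $B_{k+1}$ has $P(b_{k+1},0)$. Consequently Case A occurs again at all the following generations.

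\step{Case B: $\tau(b_{k+1}^+)<p$ and $f_{k+1}-T\ge p+a/2$}
Let $p'\in(b_{k+1},h_{k+1}]$ satisfy $\tau(p')=p+a/2$. By Lemma \ref{l:max}, $\tau$ needs a time at least $(1-\kappa)a/2$ to cross $[p,p+a/2]$. In \eqref{duh} we use \eqref{pos} during this time, and $w(\tau)\ge-\eps$ otherwise. This gives $w\ge c_1\eta-\eps$ on $[p',h_{k+1}]$. If $c_1\eta\ge\eps$, then $B_{k+1}$ has $P(p',c_1\eta-\eps)$. Moreover $\delta_k\le0$ by Lemma \ref{l:over}, because $f_k>p+a/2$. Finally $p'-T\le\tau(p')+r-T=p-a/2$.

\step{Case C: $\tau(b_{k+1}^+)<p$ and $f_{k+1}-T<p+a/2$}
Then $\delta_k<-a/2$. For $t$ in the tail of $B_{k+1}$, the time $t-T$ lies in $B_k$, and $N(t-T)\ge\min(M,e^{a/2}N(t))\ge N(t)$. Keeping only the second half of the tail, we find
$$
w(h_{k+1})=\int_{h_{k+1}}^{f_{k+1}}\big(N(t-T)-N(t)\big)\,dt\ge c_2\ge\Lambda\eps .
$$
So $B_{k+1}$ has $P(p',\Lambda\eps)$ with $p'=h_{k+1}$, and again $p'-T\le p-a/2$.

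\smallskip
In Cases B and C we have $p'-b_{k+1}\le p-b_k-a/2$. Since $0\le p-b_k\le r$, they can occur at most $2r/a$ times before Case A. After $j$ of these steps the level $\eta$ is at least $\Lambda_j\eps$, so that the condition $c_1\eta\ge\eps$ is always met. \cqfd

\subsection{The uniform estimate}
\label{sec:unif}

\pf{Proposition \ref{p:unif}}
We use an inequality of Halanay's type \cite{Hal}. Let $\psi=\sum_ie^{-c|t-t_i|}$, where one of the $t_i$ is $0$ and $(1-q)e^{2cT}<1$. If $0\le\phi\le C$ on $[0,t^*)$ and
\begin{equation}\label{hal}
\phi(t)\le(1-q)\sup_{[t-2T,t]}\phi+C\psi(t)\qquad\text{for }2T\le t<t^*,
\end{equation}
then $\phi\le C'\psi$. Indeed, the supremum $S$ of $\phi/\psi$ on any compact interval $[0,t]\subset[0,t^*)$ satisfies $S\le\max\big(Ce^{2cT},\,(1-q)e^{2cT}S+C\big)$.

\step{First step. Lower bounds}
Let $\phi=(m-N)_+$ and let $t\in[2T,t^*)$ with $\phi(t)>0$. The component of $\LL$ containing $t$ starts at a time $t'>t-T$ where $N(t')=m$. We apply Lemma \ref{l:max} on $(t',t]$ with $\mu=m-\sup_{[t'-T,t']}\phi$. This gives \eqref{hal} without its last term.

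The function $\phi=w_-$ satisfies the same inequality. Indeed it vanishes on $\LL$ and on short bursts. On long bursts we use \eqref{duh}, \eqref{tail}, $g\ge0$, and
$$
\int_b^te^{-\int_{t'}^t\beta}\beta(t')\,dt'=1-e^{-\int_b^t\beta}\le1-q .
$$
Therefore
\begin{equation}\label{lower}
(m-N)_++w_-\le C_0e^{-ct}\qquad\text{on }[0,t^*).
\end{equation}

\step{Second step. Size of the overruns}
Consider a chain and set $\eps_k=C_0e^{-cb_k}$. When $b_k$ exceeds a constant depending only on $\sg$, we have $\eps_k\le\eps_0$, and $N\ge m/2$ on $[b_k-r,t^*)$. On the tail of $B_k$ we have $\tau=h_k-r$, and thus $g(t)\ge\frac m2(t-h_k)$ by \eqref{g}. If $\delta_k>0$, \eqref{duh} yields
$$
w(h_{k+1})\ge\frac{qm}{4}\min(\delta_k,a)^2-\eps_k .
$$
If the right hand side is at least $\Lambda\eps_k$, Lemma \ref{l:key} shows that this is the last overrun of the chain. Otherwise $\delta_k\le C\sqrt{\eps_k}$, because $\delta_k<T$. We conclude that in each chain
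$$
(\delta_k)_+\le Ce^{-cb_k/2}\qquad\text{for all $k$ but at most one.}
$$
We take for the $t_i$ the times $0$, $t^*$ if it is finite, and $b_{k+1}$ for each exceptional index $k$. After decreasing $c$, we have $(\delta_k)_+\le C\psi$ on $B_{k+1}$ in all cases.

\step{Third step. Upper bound}
We claim that on $B_{k+1}$
\begin{equation}\label{upper}
w\le(1-q)\sup_{[b_{k+1}-r,\,b_{k+1}]}w_++(\delta_k)_+ .
\end{equation}
On the high phase this follows from \eqref{duh}, because $g\le1$ and $g(t-T)=0$ for $t\le h_k+T$. Let now $t$ be in the tail. If $\delta_k\le0$, then $N(t-T)\ge\min(M,me^{f_k+T-t})\ge N(t)$, so that $w(t)\le w(h_{k+1})$. If $\delta_k>0$, then $|w|\le\delta_k$ on $[f_k+T,f_{k+1}]$, since $w(f_{k+1})=0$. On the rest of the tail $N(t-T)\le me^{f_k+T-t}\le N(t)$, so that $w$ is nondecreasing. This proves \eqref{upper}.

Together with \eqref{wL} and \eqref{lower}, this shows that $w_+$ satisfies \eqref{hal}. Hence \eqref{unif1} holds.

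\step{Fourth step. From $w$ to $N$}
Since $e^tN$ is nondecreasing and $0\le N\le1$, the total variation of $w'$ on $I=[t+T,t+2T]$ is at most $C$. An integration by parts gives $\int_I|w'|^2\le C\sup_I|w|$. By the Cauchy--Schwarz inequality we obtain \eqref{unif2}, with $c/2$ in place of $c$, when $t+2T\le t^*$. For larger $t$ we use Lemma \ref{l:relax}. \cqfd

\subsection{Identification of the limit}

\pf{Theorem \ref{th:main}}
Let $N$ be the limit of the minimal solutions $N_j$. Along a subsequence, $t_j^*$ and each of the times of Proposition \ref{p:unif} converge in $[0,\infty]$.

\step{First step. Convergence of the activity}
We pass to the limit in \eqref{unif2}. The times that tend to infinity disappear, and the right hand side is bounded by $Ce^{-ct}$, where $C$ now depends on $N$. Summing over the periods, we find a $T$-periodic function $N_\infty$ with $\int_t^\infty|N-N_\infty|\le Ce^{-ct}$.

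If $t_j^*$ has a finite limit, Lemma \ref{l:relax} shows that $N_\infty=\bar N$, with $\bar N\le m$ or $\bar N>M$.

\step{Second step. If $t_j^*\to\infty$, then $N_\infty$ is a train}
By \eqref{unif1}, $N_\infty\ge m$ and $\int_0^TN_\infty=1-m$. By a diagonal argument, $N_\infty$ is the limit in $L^1_{loc}(\RR)$ of translates $\hat N_k=N_{j_k}(\cdot+kT)$ with $t^*_{j_k}-kT\to\infty$. We choose $N_\infty$ left continuous. Then $e^tN_\infty$ is nondecreasing and $\hat N_k\to N_\infty$ at each point of continuity. The corresponding function $\tau_\infty$ is nondecreasing, and \eqref{delay} holds for all $t$.

The set $Z=\{N_\infty=m\}$ is closed and $T$-periodic. It is not empty. Indeed, by Lemma \ref{l:parent} (ii), there are times $p_k\in[0,T]$ with $\hat N_k(p_k)\le m$. If $p$ is a limit point, then $N_\infty(t)\le me^{p-t}$ for $t<p$, and thus $p\in Z$.

Let $(b,f)$ be a gap of $Z$. On $(f-a,f)$ we have $N_\infty\le me^{f-t}<M$. If $t\in(b,f)$ and $N_\infty(t)<M$, there are points of continuity just before $t$ where $m<N_\infty<M$. Applying Lemma \ref{l:burst} (i) to $\hat N_k$ at such a point, we get $N_\infty(t)=me^{f-t}$. Hence $N_\infty=me^{f-t}$ on $(\max(b,f-a),f]$, and $M\le N_\infty\le1$ on the rest of the gap. There, \eqref{delay} and periodicity give
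$$
N_\infty(t)=m+\int_t^{t+T-\sg(N_\infty(t))}N_\infty,\qquad t+T-\sg(N_\infty(t))\le\tau_\infty(f)+T=f .
$$
This is equation \eqref{Theta} for $\xi\mapsto N_\infty(f-\xi)$. By Lemma \ref{l:Theta} this function is $\Theta$, and $f-b\le\bar\ell$ because the mass over one period is $1-m$. So $N_\infty=N_Z$.

\step{Third step. The three regimes}
A train has the mean $(1-m)/T\ge m$. So it can exist only if $m\le\bar N$, and it is constant exactly when $m=\bar N$. With the first step and Theorem \ref{th:trains}, this gives the three statements. It only remains to notice that the steady state is minimal when $\bar N>M$, since then $z(u,t)=\bar Ne^{\sg(\bar N)}>K$ for $u\le t-r$.

\step{Fourth step. Convergence of the density}
Let $n_\infty$ be given by the characteristics. Neurons older than $\sg^+$ fire at rate $1$, so that the ages $s>t/2$ carry a mass at most $e^{\sg^+-t/2}$ in both densities. For $u\ge t/2$, \eqref{char} gives
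$$
|n-n_\infty|(t-u,t)\le|N-N_\infty|(u)+\big|\{t'\ge t/2:\ u\text{ lies between }\tau(t')\text{ and }\tau_\infty(t')\}\big| .
$$
The integral in $u$ is at most $(1+\|\sg'\|_\infty)\int_{t/2}^\infty|N-N_\infty|$. This completes the proof. \cqfd

\section{The phase diagram in the connectivity}
\label{sec:J}

For $\al>0$, let $N^-=1/(2e^\al-1)$ and $N^+=e^\al N^-$. The refractory period studied in \cite{PPS13} is
$$
\sg_\al(x)=2\al\ \text{ on }[0,N^-],\qquad \sg_\al(x)=2\al-\ln\frac{x}{N^-}\ \text{ on }[N^-,N^+],\qquad \sg_\al(x)=\al\ \text{ on }[N^+,\infty),
$$
and the connectivity $J>0$ enters through $\sg(x)=\sg_\al(Jx)$. Assumption \eqref{hyp} holds for all $\al$ and $J$, with
$$
m=N^-/J,\qquad M=N^+/J,\qquad T=2\al,\qquad a=r=\al,\qquad\kappa=0 .
$$

\subsection{Three critical values}

\begin{thm}\label{th:J}
Let $\sg(x)=\sg_\al(Jx)$ and
$$
J_1=\frac{1+2\al}{2e^\al-1},\qquad J_2=\frac{(1+\al)e^\al}{2e^\al-1},\qquad J_3=\frac{e^{2\al}+(1-\al)e^\al-1}{2e^\al-1}.
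$$
Then $J_1<1<J_2<J_3$, and every admissible solution converges exponentially fast
\begin{itemize}
\item to the steady state, if $J\le J_1$ or $J>J_3$;
\item to a nonconstant train of period $2\al$, if $J_1<J\le J_2$;
\item to one or the other, if $J_2<J\le J_3$, and both occur.
\end{itemize}
\end{thm}

For instance $\al=3$ gives $J_1\approx0.18$, $J_2\approx2.05$ and $J_3\approx9.25$.

\pf{Theorem \ref{th:J}}
The condition $\bar N\le m$ reads $m(1+2\al)\ge1$, that is $J\le J_1$. In the same way $\bar N\le M$ means $J\le J_2$. On $[\al,2\al]$, equation \eqref{Theta} is $\Theta'=\Theta-me^{\xi-\al}$. Therefore
$$
\Theta(\xi)=me^{\xi-\al}(e^\al+\al-\xi),\qquad m+\int_0^{2\al}\Theta=m\big(e^{2\al}+(1-\al)e^\al-1\big)=\frac{J_3}{J},
$$
unless these formulas reach the value $1$ before $\xi=2\al$. In that case, $m+\int_0^{2\al}\Theta$ and $J_3/J$ are both at least $1$. So \eqref{cond} is equivalent to $J_1<J\le J_3$, and Theorem \ref{th:main} applies. The inequalities $J_1<1<J_2<J_3$ reduce to $e^\al>1+\al$, $e^{-\al}>1-\al$ and $\sinh\al>\al$. \cqfd

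\subsection{The solutions of Pakdaman, Perthame and Salort}

Take $J=1$. All admissible solutions converge to nonconstant trains, and we can locate the three families of \cite[Section 5]{PPS13} among them.

\noindent$\bullet$ The solution with one discontinuity is the train $Z=\al\ZZ$.

\noindent$\bullet$ The solutions with two discontinuities and a flat state are the trains $Z=(\{\al\}\cup[\al+p,\delta])+2\al\ZZ$, with a long burst followed by a short one.

\noindent$\bullet$ The solutions of the second family with period $\gamma\in(\al,2\al)$ are not admissible. Otherwise they would also have the period $2\al-\gamma<\al$, whereas they decrease on an interval of length $\al$.

This agrees with the simulations of \cite{PPS13}, which show the period $2\al$, a flat state at the level $N^-$, a limit that depends on the data, and never the second family.

\subsection{A selection rule is necessary}

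\begin{prop}\label{p:sel}
For all $J\in(J_1,1)$ outside a countable set, \eqref{eq} has solutions without downward jumps whose activity does not approach any periodic function.
\end{prop}

\pf{Proposition \ref{p:sel}}
For $0<\ell\le\al$, write $T=j\ell+\ell'$ with $j$ an integer and $0\le\ell'<\ell$. The quantity $j(e^\ell-1)+e^{\ell'}-1$ is continuous in $\ell$, and goes from $2\al$ to $2e^\al-2$. For $J\in(J_1,1)$ it therefore equals $(1-m)/m$ for some $\ell$, and $\ell'>0$ except for countably many $J$.

Tile $\RR$ by intervals $(b,f]$ of lengths $\ell$ and $\ell'$, in such a way that two intervals of length $\ell'$ are separated by at least $j$ intervals of length $\ell$. Set $N=me^{f-t}$ on each of them. Then $\tau=f-T$ on $(b,f]$, and $\tau$ is nondecreasing. The window $(f-T,f]$ consists of $j$ tiles of length $\ell$, together with either a tile of length $\ell'$ or the final part, of length $\ell'$, of another tile. Its mass is $1-m$ in both cases. Hence \eqref{delay} holds and $N$ is a solution.

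Let now the tiles of length $\ell'$ occur infinitely often, at increasing distances. A periodic limit would have the period $\ell$, because of the long stretches without such tiles. But $N(\cdot+\ell)-N$ stays away from zero in $L^1$ near each of them. \cqfd

\section{Conclusion}
\label{sec:concl}

For refractory periods with a logarithmic part, and with the least root of the boundary condition, the long time behavior of the time elapsed model is now known for all initial data and all strengths of the coupling. The network either desynchronizes or settles exponentially fast into a periodic train of bursts. The period, the mean activity and the profile of the bursts are fixed by the network. Their number, lengths and positions keep a memory of the initial state. In the example of \cite{PPS13}, rhythmic activity exists exactly for $J_1<J\le J_3$, and it is unavoidable for $J_1<J\le J_2$.

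Two restrictions should be kept in mind. The first is that the logarithmic law is the borderline case $x|\sg'(x)|=1$. For steeper laws $\tau$ may decrease, Lemma \ref{l:delay} fails, and we have no convergence result. The second concerns the selection rule. We have proved uniqueness of the minimal solution only for step initial data, and we do not claim that admissible solutions are the limits of the model with synaptic integration when the synaptic time vanishes. Identifying that limit, and the trains which survive a small synaptic time, are the natural next questions.

\end{document}
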